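\documentclass[a4paper,11pt]{amsproc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{A local--global principle for integer values of polynomials by way of block lattices of cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\newtheorem{defi}[lem]{Definition}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\sg}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
An integer $t_0$ is a fake value of $f\in\Q[x]$ if the equation $f(x)=t_0$ is solvable modulo almost all primes but not in $\Q$. The polynomial $x^8$ has infinitely many fake values. We show that every polynomial with infinitely many fake values has degree divisible by $4$ and has a quadratic composition factor. The proof regards the monodromy group as an overgroup of a regular cyclic group with a rational Schur ring, and goes by induction over the associated lattice of divisors.
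\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\Q[x]$ be nonconstant. An integer $t_0$ is a \emph{local value} of $f$ if the congruence $f(x)\equiv t_0$ is solvable modulo all but finitely many primes. It is a \emph{fake value} if in addition $t_0\notin f(\Q)$. For $f=x^n$ the fake values are described by the Grunwald--Wang theorem. Corvaja \cite{Cor} posed the general problem of describing the points that lift locally, but not globally, under a morphism of curves, and gave examples with infinitely many such points. Here we study this problem for integer values of polynomials.

If $t_0$ is fake, then $f(x)-t_0$ is reducible. Results on reducible fibres therefore give finiteness when $f$ is indecomposable of degree greater than $5$. They do not decide the question for $f=h\circ k$, because the fibre over every point of $h(\Q)$ is then reducible.

The \emph{composition factors} of $f$ are the indecomposable polynomials in a complete decomposition of $f$. Their degrees do not depend on the decomposition. We prove the following.

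\begin{thm}\label{thm:main}
Let $f\in\Q[x]$ be a nonconstant polynomial such that
\begin{equation}\tag{$*$}
4\nmid \deg f,\quad\text{or}\quad f\text{ has no composition factor of degree }2 .
\end{equation}
Then $f$ has only finitely many fake values.
\end{thm}

The number of composition factors is arbitrary, and powers, Chebyshev polynomials and indecomposable quartics are all allowed. Two examples show the limits of the statement.

\begin{exm}
For $f=(x^2-2)(x^2-3)(x^2-6)$ the value $0$ is fake, since one of $2,3,6$ is a square modulo any prime. So the finite set in the theorem need not be empty.
\end{exm}

\begin{exm}\label{ex:8}
We have $x^8-16=(x^2-2)(x^2+2)(x^2-2x+2)(x^2+2x+2)$, and one of $2,-2,-1$ is a square modulo any prime. Thus $16y^8$ is a fake value of $x^8$ for every integer $y\neq0$, and $(*)$ cannot be omitted. We do not decide which polynomials violating $(*)$ behave in this way.
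\end{exm}

Our setting is suggested by the work of Klin and Kov\'acs \cite{KK} on rational circulant graphs. There a structure on $\Z_n$ that is invariant under all translations and multipliers is encoded by a sublattice of the lattice of divisors of $n$, and is then taken apart by crossing and nesting. The roots of $f(x)-t$ carry a structure of this kind. If its lattice has two atoms, the roots are obtained by crossing two smaller structures, and induction applies. If it has one atom, we study the group acting inside the smallest blocks, and the multipliers provide elements with few fixed points.

Section~2 contains the background. In Section~3 the theorem is reduced to a statement on subgroups. Section~4 deals with crossing, and Sections~5--8 with the possible types of a single atom. The proof is assembled in Section~9. Some consequences appear in Section~10, and earlier work is discussed in Section~11.

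\section{Preliminaries}

\subsection{Monodromy groups.}
Let $f$ have degree $n$. We may take it monic, as scaling does not affect the groups below. Let $\Omega$ be the splitting field of $f(x)-t$ over $\Q(t)$. Write $A$ for its Galois group and $G$ for the subgroup fixing the constants of $\Omega$. Groups act on the right.

The roots are Puiseux series $x_i=\varphi(\omega^it^{1/n})$, where $\omega$ is a primitive $n$th root of unity and $\varphi(s)\in s+\Q[[1/s]]$. This identifies the set $X$ of roots with $\Z_n$. The decomposition group at $t=\infty$ is $C\Gamma$. Here $C\le G$ is the inertia group, generated by $\sigma\colon i\mapsto i+1$, and $\Gamma$ consists of the \emph{multipliers} $\mu_u\colon i\mapsto ui$, $u\in\Z_n^*$. We have $A=G\Gamma$, so $A/G$ is abelian. Put $\tau=\mu_{-1}$. In any group $\Z_m$ we write $\iota=m/2$ if $m$ is even, and $\iota=0$ if $m$ is odd.

\subsection{The lattice of a polynomial.}
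The blocks of $G$ containing $0$ are subgroups of $\Z_n$. They are invariant under $\Gamma$, and so are blocks of $A$. Their orders form a sublattice $L(f)$ of the lattice of divisors of $n$. In the language of \cite{KK,Muz}, the orbits of the stabilizer of $0$ in $A$ span a rational Schur ring, and $L(f)$ is its lattice.

By L\"uroth's theorem, $d\in L(f)$ if and only if $f=h\circ k$ with monic $h,k\in\Q[x]$ and $\deg k=d$. The set of blocks $X/d=\Z_{n/d}$ is then the labelled set of roots of $h(x)-t$. The stabilizers of a block in $A$ and $G$ induce on it the two monodromy groups of $k$. Condition $(*)$ passes from $f$ to $h$.

A polynomial is \emph{cyclic} if it equals $x^d$ up to linear maps over $\C$ on both sides. It is \emph{dihedral} if the same holds with a Chebyshev polynomial $T_d$, $d\ge3$. The latter is equivalent to having two finite critical values, with all ramification indices over them at most $2$. The lattice of a dihedral polynomial contains all divisors of $d$. Two dihedral polynomials of the same odd degree with the same critical values define isomorphic covers over $\C$. If the factor $k$ above is cyclic, then $\sigma^{n/d}$ is central in $G$. See \cite{ZM} for these facts.

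\subsection{Atoms.}
An \emph{atom} of $f$ is a minimal element $d$ of $L(f)\setminus\{1\}$. It corresponds to an indecomposable right factor $k$. Distinct atoms are coprime. Let $M\le\widehat M$ be the groups induced on a block by its stabilizers in $G$ and $A$, and let $T$ be the socle of $M$.

If $M$ is solvable, then $k$ is cyclic or dihedral of prime degree, or $d=4$ and $M=S_4$ (see \cite{KN}). We call the atom \emph{cyclic}, \emph{dihedral} or \emph{quartic} accordingly. Otherwise we call it \emph{nonsolvable}. By the classification of primitive groups with a regular cyclic subgroup \cite{Jon}, $T$ is then an alternating group or a group $\PSL_j(q)$ in its natural action, or one of $\PSL_2(11)$, $M_{11}$, $M_{23}$ of degree $11$, $11$, $23$. In the last three cases, and for $j\ge3$, no element of $\widehat M$ inverts a full cycle. Since $\tau$ does, we are left with $T=A_d$, $d\geq5$, and $T=\PSL_2(q)$, $d=q+1$.

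We use the following standard facts about these groups. They follow from \cite[Theorem 5.2A]{DM}, from Dickson's list of subgroups \cite[II.8.27]{Hup}, and from the known Schur multipliers. A point stabilizer in $T$ is denoted by $T_0$.

\begin{enumerate}[(T1)]
\item $T$ is doubly transitive and $\widehat M/T$ is abelian.
\item If $d$ is odd, then $T_0$ has no subgroup of index $2$.
\item If $p$ is an odd prime dividing $d$, then $T_0$ has no quotient of order $p$, and every central extension of $M$ by $\Z_p$ splits over $T$. (For $T=A_6$ and $d=6$, note that $M=S_6$.)
\item Two such actions of $T$ of degree $d$ are equivalent if some automorphism of $T$ is induced by a $d$-cycle in both.
\item A proper subgroup of $T$ whose index divides $2d$ is transitive or fixes exactly one point. The only exception is a subgroup of index $10$ in $A_5$, with $d=5$.
\end{enumerate}

Let $K$ be the kernel of $G$ on $X/d$. On each block it induces a normal subgroup of $M$ containing a $d$-cycle. Put $N=K'$ if the atom is nonsolvable. Otherwise put $N=O_p(K)$, where $p$ is the prime dividing $d$. Then $N$ is normal in $A$ and induces $T$ on each block. In the nonsolvable case $N=K\cap T^{X/d}$ is a direct product of copies of $T$, and each block is moved by exactly one of them.

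\begin{lem}\label{lem:indep}
Let $d$ be the only atom of $f$. If it is nonsolvable, then $N=T^{X/d}$. If it is quartic, then $N$ has different kernels on different blocks.
\end{lem}

\begin{proof}
Two blocks moved by the same simple factor are isomorphic $N$-sets, by (T4) applied to $\sigma^{n/d}$. In the quartic case $K$ induces on two blocks a subdirect subgroup of $S_4\times S_4$. Either the blocks are isomorphic $K$-sets, or this subgroup contains $T\times T$. In the second case $K''\le N$ also induces $T\times T$.

So if the lemma fails, two distinct points have the same stabilizer in $N$, respectively in $K$. Equality of stabilizers is a $G$-invariant equivalence relation, and its classes meet each block of size $d$ at most once. This gives a second atom.
\end{proof}

\subsection{Descent of characters.}
Let $h$ be a left factor of $f$ with root set $Z$, and let $G_0$ be the stabilizer of $0\in Z$. A character $\xi\colon G_0\to\F_p$ defines a cyclic cover of the line with coordinate $z$, where $h(z)=t$. We call $\xi$ \emph{small} if this cover has exactly two branch points, both finite.

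Let $h=h'\circ k$, and let $W$ be the root set of $h'$. We say that $\xi$ \emph{descends along} $k$ if it extends to a character of the stabilizer of $0\in W$ that vanishes on $\sigma^{|W|}$. The last condition means that the extension is unramified at infinity.

If $\deg k=d$ and $k-c$ has $o$ roots of multiplicity prime to $p$, then the derivative of $k$ has at least
\begin{equation}\label{eq:ram}
(1-1/p)(d-o)
\end{equation}
of its $d-1$ zeros above $c$, counted with multiplicity.

\begin{lem}\label{lem:desc}
Suppose that a small character $\xi$ descends along $k$, where $\deg k>1$. Then $p=2$ and the extension is small. Let $k_1$ be dihedral with the branch points of $\xi$ as critical values, or quadratic with one of them as critical value. Then $k\circ k_1$ is dihedral, and its critical values are the branch points of the extension.
\end{lem}

\begin{proof}
The extension has $s\ge2$ branch points, all finite. Their preimages of multiplicity prime to $p$ are the two branch points of $\xi$. By \eqref{eq:ram}, $(1-1/p)(sd-2)\le d-1$. Hence $p=s=2$ and equality holds. So $k$ has no other critical value, the branch points of $\xi$ are simple preimages, and all other preimages are double. The claim about $k\circ k_1$ follows.
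\end{proof}

Let $p$ be a cyclic or dihedral atom of $f$, and put $m=n/p$ and $Z=X/p$. The elements of $N$ have the form $i\mapsto i+m\kappa(i\bmod m)$, and we identify them with the functions $\kappa\colon Z\to\F_p$. In particular $\sigma^m$ is the constant $1$. Put $\chi_z(\kappa)=\kappa(z)$. In the dihedral case $G_0$ acts on $N/\ker\chi_0$ by a small quadratic character $\varepsilon$, branched at the critical values of the dihedral factor.

\begin{lem}\label{lem:cheb}
Let $p$ be a dihedral atom, and let $U$ be a normal subgroup of $G$ with $\sigma^m\in U\le N$. The points $z$ with $\chi_z=\chi_0$ on $U$ form a block of $Z$, say of size $e$. The right factor of $f$ of degree $pe$ is dihedral. Its critical values are the branch points of the character by which the stabilizer of this block acts on $U/(U\cap\ker\chi_0)$.
\end{lem}

\begin{proof}
The group $G$ permutes the hyperplanes $U\cap\ker\chi_z$. As $\chi_z(\sigma^m)=1$, two of them coincide only if the linear forms coincide on $U$. This gives the block. Its stabilizer is generated by $G_0$ and a power of $\sigma$, and that power acts trivially on the quotient. So $\varepsilon$ descends, and Lemma~\ref{lem:desc} applies if $e>1$.
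\end{proof}

\section{From fake values to admissible subgroups}

\begin{defi}
A subgroup $B\le A$ is \emph{admissible} if the following hold.
\begin{enumerate}[({A}1)]
\item Every element of $B$ fixes a point of $X$.
\item $BG=A$, and the fixed field of $B$ is the function field of a curve of genus $0$. The function $t$ has $r\le2$ poles on this curve, and if $r=2$, they are conjugate points defined over a real quadratic field $F$.
\end{enumerate}
We put $F=\Q$ if $r=1$.
\end{defi}

\begin{lem}\label{lem:siegel}
If $f$ has infinitely many fake values, then $A$ has an admissible subgroup without a fixed point.
\end{lem}

\begin{proof}
Let $t_0$ be a fake value that is not a critical value. A decomposition group $B$ over $t_0$ acts on $X$ as the Galois group of $f(x)-t_0$ acts on its roots. So $B$ has no fixed point, and it satisfies (A1) by Chebotarev's theorem. The curve belonging to $B$ has a rational point over $t_0$, whence $BG=A$.

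Some $B$ occurs for infinitely many $t_0$. Siegel's theorem \cite{Sie} (see also \cite{Mul02}) concerns a nonconstant function on a curve over $\Q$ that takes integer values at infinitely many rational points. It says that the curve has genus $0$, and that the function has either one pole or two conjugate real quadratic poles. This is (A2).
\end{proof}

It therefore suffices to prove the next statement.

\begin{thm}\label{thm:fix}
If $f$ satisfies $(*)$, then every admissible subgroup of $A$ fixes a point of $X$.
\end{thm}

\emph{Until Section~9, the pair $(f,B)$ is a counterexample with $n$ minimal.} We write $Y$ both for the set of cosets of $B$ in $A$ and for the curve in (A2). The field $F$ lies in $\Q(\omega)$. Let $\Gamma_F\le\Gamma$ be the corresponding subgroup of index $r$.

\begin{lem}\label{lem:basic}
After replacing $B$ by a conjugate, the following hold.
\begin{enumerate}[(i)]
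\item $C$ is semiregular on $Y$, $|A:B|=rn$, and $\tau\in B$.
\item For each $d>1$ in $L(f)$, the group $B$ fixes one of the points $0,\iota$ of $X/d$.
\item If $f$ has an odd atom, or if $4\nmid n$, then $\Gamma_F\le B$.
\end{enumerate}
\end{lem}

\begin{proof}
By (A1), $C$ meets each conjugate of $B$ trivially. Its orbits on $Y$ correspond to the poles, so $|Y|=rn$. The group $B\cap C\Gamma$ consists of maps $i\mapsto ui+c(u)$, one for each $\mu_u\in\Gamma_F$. Since $F$ is real, $u=-1$ occurs. This map has a fixed point, so conjugation by an element of $C$ makes $c(-1)=0$. This proves (i).

The image of $B$ in the group acting on $X/d$ is admissible, as its fixed field lies in that of $B$. By minimality it fixes a point. That point is fixed by $\tau$, and (ii) follows.

The group $B\cap C\Gamma$ is abelian and contains $\tau$, so $2c(u)=0$. Suppose that $n$ is even and $c(u)=n/2$. If $d$ is odd, the map $i\mapsto ui+n/2$ moves both $0$ and $\iota$ in $X/d$, against (ii). If $4\nmid n$, it changes the parity of $i$, against (A1).
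\end{proof}

For even $n$, conjugation by $\sigma^{n/2}$ preserves these properties. So for a given odd $d>1$ in $L(f)$ we may assume that $B$ fixes $0\in X/d$.

\section{Crossing}

\begin{prop}\label{prop:two}
The polynomial $f$ has only one atom.
\end{prop}

\begin{proof}
Let $d_1,d_2$ be distinct atoms, and let $z_i\in X/d_i$ be fixed by $B$. Put $W=X/d_1d_2$. Let $h$ and $h\circ k_i$ be the left factors with root sets $W$ and $X/d_i$. If $z_1$ and $z_2$ have the same image in $W$, the two blocks meet in one point, and $B$ fixes it. So their images are the distinct points $0$ and $\iota$.

The stabilizer of both points contains the set $B\sg{\sigma^{|W|}}$. It thus has index at most $2$ in the stabilizer $A_0$ of $0\in W$. The $A_0$-orbit of $\iota$ has at most two points and is invariant under $\tau$, so it equals $\{\iota\}$. The fixed points of $A_0$ form a block, which must be $\{0,\iota\}$. Hence $2\in L(h)$, and we may take $h$ to be an even polynomial. By $(*)$, both $d_1$ and $d_2$ are odd.

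The curves $k_1(x)=k_2(y)$ and $k_1(x)=-k_2(y)$ are irreducible, and each has one place at infinity. Both have genus $0$, since they are covered by the $x$-line of $f$ and by $Y$, respectively. By Ritt's second theorem \cite{Rit,ZM}, either one of the $k_i$ is cyclic, or $k_1$, $k_2$ and $-k_2$ are dihedral with the same critical values. In the second case these values are opposite. In the first case let $k_1$, say, be cyclic of degree $p\geq3$ with critical value $c$. Then each of $k_2-c$ and $k_2+c$ has just one root of multiplicity prime to $p$, and \eqref{eq:ram} forces $c=0$.

In both cases some $k_i$ becomes an odd polynomial after a shift of its variable. Then $2\in L(h\circ k_i)$, so $B$ also fixes $z_i+\iota$. Replacing $z_i$ by this point makes the two images in $W$ equal, a contradiction.
\end{proof}

From now on $d$ is the unique atom, $m=n/d$ and $Z=X/d$. We write $h$ for the left factor with root set $Z$, and $A_z$, $G_z$ for the stabilizers of $z\in Z$. A \emph{derangement} is a permutation without fixed points.

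\section{Nonsolvable and quartic atoms}

\begin{prop}\label{prop:nonsol}
The atom $d$ is not nonsolvable.
\end{prop}

\begin{proof}
Suppose it is. Then $N=T^Z$ by Lemma~\ref{lem:indep}. As $B$ has index $rd$ in the stabilizer of a point of $Z$, the index $|N:B\cap N|$ divides $2d$. It is not $1$, because $N$ contains a derangement.

Let $\mu$ be the least index of a proper subgroup of $T$. If two factors of $N$ act nontrivially on a transitive $N$-set, that set has at least $\min(\mu^2,|T|)$ points. This number exceeds $2d$, as $\mu\ge\max(5,3d/5)$. So $B$ contains all factors of $N$ except one, say the factor $T$ of the block $z$. In particular $B$ fixes $z$.

Every coset of a doubly transitive group contains a derangement: its elements fix one point on average, and some element fixes two. So we can multiply any element of $B$ by elements of the other factors to remove all its fixed points outside $z$. By (A1), each element of $B$ therefore fixes a point of the block $z$.

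It follows that $B\cap T$ is intransitive. It cannot fix exactly one point of the block, since $B$ normalizes it. By (T5), $d=5$ and $|T:B\cap T|=10$. Then $BN=A_z$, and $A_z$ induces $S_5$ on the block because of the multipliers. So $B$ induces $S_3\times S_2$, which contains a derangement. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:quartic}
The atom $d$ is not quartic.
\end{prop}

\begin{proof}
Suppose it is. The indices of $B\cap K$ in $K$ and of $B\cap N$ in $N$ divide $8$. So $B$ contains a Sylow $3$-subgroup $R$ of $K$, and $R$ acts irreducibly on the four-group $T$ of each block. Consequently $B\cap N$ induces $1$ or $T$ on each block, and $|N:B\cap N|\le4$.

The element $\tau$ fixes only the blocks $0$ and $\iota$. It acts on the first as a transposition, and on the second, if $\iota\ne0$, as a nontrivial element of $T$. Suppose that $B\cap N$ induces $T$ on the block $0$. Then half of the elements of $\tau(B\cap N)$ have no fixed point there, while at most a quarter have a fixed point in another block. This contradicts (A1).

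Thus $B\cap N$ is the kernel of $N$ on the block $0$, and $B$ fixes this block by Lemma~\ref{lem:indep}. As $B$ has no fixed point, it induces at least $A_4$ there. So does its normal subgroup $B\cap K$, which contains $R$. Hence $(B\cap K)'$ induces at least $T$. But $(B\cap K)'\le B\cap NR=(B\cap N)R$, and the last group induces a group of order $3$.
\end{proof}

\section{Atoms of prime size}

Now $d=p$ is a cyclic or dihedral atom. If $p=2$, then $m$ is odd by $(*)$. So in all cases we may assume that $\Gamma_F\le B\le A_0$. The curve $Y$ then covers the $z$-line with degree $rp$.

\begin{lem}\label{lem:shape}
In suitable coordinates over $\C$ this cover is $z=y^p$ or $z=T_p(y)$ if $r=1$. It is $z=y^p+y^{-p}$ if $r=2$.
\end{lem}

\begin{proof}
Let $N_1=N$ for odd $p$, and $N_1=\sg{\sigma^m}$ for $p=2$. This is a normal $p$-subgroup of $A_0$ whose orbits on the fibre have size $p$. For $r=1$ the cover is therefore a polynomial of degree $p$ with solvable monodromy. For $r=2$ the group $BN_1$ defines an intermediate double cover with two poles, say $z=s+s^{-1}$. The curve $Y$ is totally ramified over $s=0$ and $s=\infty$ and has genus $0$, so $s=y^p$.
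\end{proof}

\begin{prop}\label{prop:quadratic}
The prime $p$ is odd.
\end{prop}

\begin{proof}
Let $p=2$, and write $f=h(x^2+a)$ after a shift of $x$. The action of $A_0$ on the block $\{0,m\}$ is a character $\chi\colon A_0\to\F_2$, branched at $a$ and $\infty$. By Lemma~\ref{lem:shape}, $B\cap G$ is the common kernel of characters $\psi_i$ of $G_0$, $1\le i\le r$, where $\psi_i$ is branched at $b_i$ and $\infty$, and the $b_i$ are distinct. All these characters take the value $1$ on $\sigma^m$.

We claim that $\chi\ne\psi_i$ on $K$ whenever $b_i\ne a$. Otherwise $m>1$, and the small character $\chi+\psi_i$ factors through the monodromy group of $h$. Take an atom $d'$ of $h$. It is odd. Its normal subgroup from Section~2.3 is transitive on each block, and by (T2) the point stabilizers of this subgroup have no quadratic character. So $\chi+\psi_i$ extends to the stabilizer of a block. The extension vanishes on $\sigma^{m/d'}$, because $d'$ is odd. By Lemma~\ref{lem:desc}, $f$ has a dihedral right factor of degree $2d'$. Then $f$ has an odd atom, and this contradiction proves the claim.

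If $a$ is none of the $b_i$, then $\chi$ is not in the span of the $\psi_i$ on $K$. Choose $\kappa\in B\cap K$ with $\chi(\kappa)=1$. The element $\tau\kappa\in B$ fixes only the block $0$ and swaps its points, against (A1).

So let $a=b_1$. Then $\chi$ defines a character of $B/(B\cap G)\cong A/G$, and hence a character $\delta$ of $\Gamma$. It vanishes on $\Gamma_F$, and it is nonzero because $B$ has no fixed point. Thus $r=2$ and $\ker\delta=\Gamma_F$. The conductor of the real field $F$ is odd, so it has a prime factor $q\ge5$. Altering $-1$ at $q$, we find $\mu_u\notin\Gamma_F$ with $\gcd(u-1,m)=1$. By the claim, $\psi_1$ and $\psi_2$ are independent on $K$, so $BK=A_0$. Choose $\kappa\in K$ with $\mu_u\kappa\in B$. This element fixes only the block $0$, and $\chi(\mu_u\kappa)=\delta(\mu_u)=1$. Again (A1) fails.
\end{proof}

By Lemma~\ref{lem:shape}, $B\cap N$ has index $p$ in $N$ and is normal in $A_0=BG_0$. Write it as the kernel of a linear form $\psi$ on $N$ with $\psi(1)=1$. Since $\mu_u$ raises $\sigma^m$ to its $u$th power, $\psi$ is invariant under the substitutions $\kappa(z)\mapsto\kappa(uz)$, $u\in\Z_n^*$. The group $G_0$ acts on $N/\ker\psi$ by a character $\varepsilon'$. It is trivial for the cover $z=y^p$, and it is small and quadratic for the other two covers.

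\section{Evaluation forms and dihedral atoms}

Write $m=p^km'$ with $p\nmid m'$. Identify $X$ with $\Z_{p^{k+1}}\times\Z_{m'}$ in such a way that $m=(p^k,0)$. Then $Z=\Z_{p^k}\times\Z_{m'}$.

There is a unit $u'$ modulo $m'$ with $\mu_{(1,u')}\in\Gamma_F$ whose group $E$ of fixed points in $\Z_{m'}$ satisfies
\begin{equation}\label{eq:E}
|E|\in\{1,2,4\},\qquad\text{or}\qquad |E|\in\{3,6\}\text{ and }p\ge7 .
\end{equation}
Indeed, we take $u'=-1$ whenever possible, and in particular for $r=1$. If it is not possible, then $p\equiv3\pmod 4$, and the part prime to $p$ of the Dirichlet character of $F$ is odd. If the conductor of this part is divisible by $8$ or by a prime $q\ge5$, we can alter $-1$ at that prime without changing $E$. Otherwise the conductor is $3$ or $4$. We then replace $-1$ by $4$ on the $3$-part, or by $5$ on the $2$-part.

Let $\kappa\in\ker\psi$. Apply (A1) to $\kappa\mu_u$ with $u=(1,u')$ and with $u=(1+p^{k-i},u')$. It shows that each of the functions
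\begin{equation}\label{eq:zeros}
\kappa(j,y),\qquad j+\kappa(p^ij,y)\quad(0\le i<k)
\end{equation}
has a zero with $j\in\Z$ and $y\in E$.

Let $U\le N$ contain $\sigma^m$ and be normalized by $C\Gamma$. Let $p^s$ be the least common period of its functions in the first coordinate. For $s\ge1$ let $U^*$ be the space of functions $(j,y)\mapsto\kappa(p^{s-1}j,y)$ on $\F_p\times E$, where $\kappa\in U$. Some function in $U^*$ depends on $j$. Recall that a translation invariant space of functions on $\F_p$ consists of all polynomials of degree less than some bound.

\begin{lem}\label{lem:eval}
Suppose that $s=0$, or that $U^*$ contains the function $j$ or a function of degree at least $2$ in $j$. Then $\psi=\chi_{(0,y_0)}$ on $U$ for some $y_0\in E$.
\end{lem}

\begin{proof}
Let $U_0$ consist of the functions in $U$ that do not depend on the first coordinate. By \eqref{eq:zeros}, $U_0\cap\ker\psi$ is covered by the kernels of $|E|$ evaluations. A vector space over $\F_p$ is not a union of $p$ proper subspaces. So for $|E|\le p$ one of these evaluations equals $\psi$ on $U_0$.

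The same holds in the remaining case $p=3$, $|E|=4$. If it did not, the four kernels would cut out a pencil in $U_0\cap\ker\psi$. The four evaluations would then be distinct and would span a space of dimension $3$ containing $\psi$. So the restrictions of $U_0$ to $E$ would be the vectors $(c+v,c+w,c-v,c-w)$. Invariance under $-1$ gives $\psi=c+\beta v$, and the vector $(1,1,-1,-1)$ shows that $\beta\ne0$. Thus $\psi$ is an evaluation after all.

We now have $\psi=\chi_{(0,y_0)}$ on $U_0$, and may assume $s\ge1$. For $e$ dividing $|E|$, let $V_e$ be the space of functions $E\to\F_p$ belonging to the characters of order $e$. Invariance under $C\Gamma$ gives
$$U^*=\bigoplus_e P_e\otimes V_e,$$
where $P_e$ consists of the polynomials in $j$ of degree less than some $d_e\le p$. If $d_e\ge1$, then $1\otimes V_e$ lies in the image of $U_0$, since a $p$-group has a nonzero fixed vector in every nonzero module over $\F_p$. Each $V_e$ is spanned by nowhere vanishing functions $v$. These can be taken with values $\pm1$ for $e=1,2,4$, and with values $\pm1,\pm2$ for $e=3,6$.

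Next we find $\kappa_0\in U$ whose image $\kappa_0^*\in U^*$ is such that $j+\kappa_0^*$ has no zero. If $j\in U^*$, take $\kappa_0^*=1-j$. Otherwise some $d_e\ge3$, and we take $\kappa_0^*=v(y)(j^2+c)$ with $v\in V_e$ as above. It suffices that $1-4c$ be a nonsquare, and that $1-16c$ be one too if $3\mid e$. Both can be achieved for $p\ge7$. Indeed, with $\eta$ the quadratic character of $\F_p$,
$$\sum_c\bigl(1-\eta(1-4c)\bigr)\bigl(1-\eta(1-16c)\bigr)=p-1,$$
and the two terms with a vanishing argument contribute at most $4$.

If $\kappa\in U$ has image $0$ in $U^*$, then \eqref{eq:zeros} gives $\psi(\kappa_0+c\kappa)\ne0$ for all $c$, and so $\psi(\kappa)=0$. Hence $\psi$ is a form on $U^*$. The difference $\psi-\chi_{(0,y_0)}$ vanishes on the functions that do not depend on $j$, and it is invariant under $j\mapsto cj$. It therefore depends only on the coefficient of $j^{p-1}$.

Suppose that this difference is nonzero. Let $\delta_1$ be the indicator function of $j=1$. Then for some $e$ with $d_e=p$ there is a nowhere vanishing $v\in V_e$ with $\psi(\delta_1v)=1$. The function $\delta_1v-1$ lies in $\ker\psi$, but $j+\delta_1v-1$ has no zero. This contradicts \eqref{eq:zeros}.
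\end{proof}

\begin{prop}\label{prop:dihedral}
The atom $p$ is not dihedral.
\end{prop}

\begin{proof}
Suppose it is, and let $U$ be the normal closure of $\sigma^m$ in $G$. It is normal in $A$ and is spanned by functions with values $\pm1$. Such a function cannot have degree exactly $1$ in $j$. By Lemma~\ref{lem:eval}, $\psi=\chi_z$ on $U$ for some $z$.

Let $\Delta\subseteq X$ be the block of size $pe$ lying over $z$ that is given by Lemma~\ref{lem:cheb}. Its stabilizer is the stabilizer of the hyperplane $U\cap\ker\psi$, and so contains $B$ and $G_0$. The number $e$ is a power of $p$, since $p$ is the only atom.

The group $G_\Delta$ acts on $U/(U\cap\ker\psi)$ by a small character that extends $\varepsilon'$. It is generated by $G_0$ and a power of $\sigma$, so $\varepsilon'$ is nontrivial and descends. By Lemma~\ref{lem:shape}, $B\cap G$ lies in a subgroup $B_1\le G_0$ defining a cover of the form $z=T_p(y)$. By Lemmas~\ref{lem:desc} and~\ref{lem:cheb}, the actions of $G_\Delta$ on $\Delta$ and on the cosets of $B_1$ come from dihedral polynomials of odd degree $pe$ with the same critical values. These actions are equivalent.

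Thus $B\cap G$ fixes a point of $\Delta$, and it induces on $\Delta$ a group of order at most $2$. If the order is $2$, the fixed point is unique, and $B$ fixes it. If the order is $1$, then $B$ acts on $\Delta$ through the abelian group $A/G$. It then fixes the unique fixed point of $\tau$ in $\Delta$. Both cases contradict the choice of $B$.
\end{proof}

\section{Cyclic atoms}

\begin{prop}\label{prop:cyclic}
The atom $p$ is not cyclic.
\end{prop}

\begin{proof}
Suppose it is. Then $K=N$ and $\sigma^m$ is central in $G$. So $\varepsilon'$ is trivial, $r=1$, and $B=(B\cap G)\Gamma$. The two covers of the $z$-line are
$$z=x^p+a\qquad\text{and}\qquad z=\beta y^p+b,\qquad a,b,\beta\in\Q .$$
If $a=b$, then $B\cap G$ and $\Gamma$ both fix $0\in X$. So $a\ne b$.

Label the coset $B\sigma^i\in Y$ by $i\in\Z_n$. Then $C\Gamma$ acts in the same way on $X$ and $Y$. If $g\in G$ sends $i$ to $j$ in $X$, it sends $i$ to $j+m\theta_z(g)$ in $Y$, where $\theta_z(g)\in\F_p$ depends only on $z=i\bmod m$. We have
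\begin{equation}\label{eq:coc}
\theta_z(gg')=\theta_z(g)+\theta_{z^g}(g'),\qquad \theta_z(\sigma)=0,\qquad \theta_{uz}(g^{\mu_u})=u\,\theta_z(g).
\end{equation}
On $G_0$ the map $\theta_0$ is the Kummer character of $y/x$. It is small, with branch points $a$ and $b$. By Lemma~\ref{lem:desc},
\begin{equation}\label{eq:nodesc}
\theta_0\text{ does not descend along any right factor of }h\text{ of degree}>1 .
\end{equation}

Put $\zeta=\sigma^{n/2}$ for even $n$, and $\zeta=1$ for odd $n$. Write $K=K^+\times K^-$, where $\zeta$ centralizes $K^+$ and inverts $K^-$. On $K$ we have $\theta_0=\psi-\chi_0$. Here $E=\{0,\iota\}$, and the functions in $K^+$ are invariant under translation by $\iota$. So Lemma~\ref{lem:eval} applies to $K^+$ and gives $\theta_0=0$ on $K^+$. Hence
\begin{equation}\label{eq:odd}
\theta_z+\theta_{z+\iota}=0\quad\text{on }K,\text{ for all }z\in Z.
\end{equation}
In particular $m>1$.

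\smallskip
\emph{Step 1: $2\notin L(h)$.} Otherwise we may write $h(z)=h'(z^2)$, and $h'$ has odd degree by $(*)$. The products $x\cdot x^\zeta$, where $x$ runs over the roots of $f-t$, are the roots of $f_1-t$. The products $y\cdot y^\zeta$, where $y$ runs over the roots of $h(\beta y^p+b)-t$, are the roots of $g_1-t$. Here
$$f_1(x)=h'(a^2-x^p),\qquad g_1(y)=h'(b^2-\beta^2y^p).$$
Since $K\sg\zeta$ is normal in $A$, the Frattini argument gives $A=K^-C_A(\zeta)$. The group $K^-$ fixes all these products, and $C_A(\zeta)$ acts on them as on the $\zeta$-orbits in $X$ and $Y$. If $\alpha\in C_A(\zeta)$ fixes a $\zeta$-orbit in $Y$, then $\alpha$ or $\alpha\zeta$ fixes a point of $Y$, and hence a point of $X$. So every element of $A$ fixing a root of $g_1-t$ fixes a root of $f_1-t$.

The stabilizer of a root of $g_1-t$ thus induces an admissible group for $f_1$. By minimality, $g_1=f_1\circ\ell$ with $\ell\in\Q[y]$ linear. As $h'$ is injective on real numbers of large absolute value, $b^2-\beta^2y^p=a^2-\ell(y)^p$. Comparing critical values gives $b=-a$. But then $B\cap G$ and $\Gamma$ both fix $n/2\in X$, a contradiction.

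\smallskip
Call an atom of $h$ \emph{flat} if, for each $\kappa\in K$, the function $z\mapsto\theta_z(\kappa)$ is constant on its blocks.

\smallskip
\emph{Step 2: a flat atom exists.} The group $G$ permutes the forms $\theta_z|_K$ as it permutes $Z$. If they were pairwise distinct, \eqref{eq:odd} would show that $\iota\ne0$ and that translation by $\iota$ commutes with $G$. This is excluded by Step~1. So equality of these forms defines a nontrivial block, and this block contains a flat atom.

\smallskip
In the remaining steps $e$ is a flat atom and $W=Z/e$. We write $Z_w$ for the block over $w\in W$, and put $\rho=\sigma^{|W|}$.

\smallskip
\emph{Step 3: every flat atom is dihedral of size $p$.} First let $e=p$ be cyclic. The corresponding factor of $h$ is injective on the reals, and one of $a,b$ is not its critical point. An inertia generator $g$ over the image of that point fixes $Z_0$ pointwise, and $\theta_z(g)\neq0$ for exactly one $z\in Z_0$. The commutator $[g,\rho]$ lies in $K$. As $p\ge3$, the function $\theta_z([g,\rho])$ is not constant on $Z_0$. This contradicts flatness.

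Now suppose that the atom is not a solvable one of size $p$. Let $M$, $\widehat M$, $T$ and $N_h$ be the groups attached to it in Section~2.3. The group $N_h$ has no composition factor of order $p$. Let $S\ge K$ be its preimage in $G$. By \eqref{eq:coc}, $G$ acts on $Z\times\F_p$ through $(z,c)\mapsto(z^g,c+\theta_z(g))$. Let $J$ be the group induced on $Z_0\times\F_p$ by the stabilizer of $Z_0$, and let $J_0\le\F_p^{Z_0}$ be its kernel on $Z_0$.

The image $\bar S$ of $S$ is normal in $J$. The normal $p$-subgroup $\bar S\cap J_0$ lies in the image of $K$, and so consists of constants. For $v\in J_0$ the map $g\mapsto v^g-v$ is therefore a homomorphism from $T$ to the constants. It is trivial, so $v$ is constant. Thus $J$ is a central extension of $M$ by a group of order at most $p$.

This extension splits over $T$. For $p\mid e$ this is (T3). For $p\nmid e$ use the homomorphism $\sum_{z\in Z_0}\theta_z$. The lift $\tilde T$ of $T$ is unique, and hence normal in $J$.

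The character $\theta_0$ vanishes on the stabilizer in $\tilde T$ of $0\in Z_0$. For $p\mid e$ this again follows from (T3). For $p\nmid e$ take $u\equiv1\pmod e$ with $u\equiv-1\pmod p$. Conjugation by $\mu_u$ is trivial on $T$, hence on $\tilde T$, and it negates $\theta_0$.

So $\theta_0$ extends to a character $\theta'$ of the stabilizer of $Z_0$. We show that $\theta'(\rho)=0$, against \eqref{eq:nodesc}. This is clear if $p\nmid e$, since $e\theta'(\rho)=\theta_0(\sigma^m)=0$. If $p\mid e$, the atom is nonsolvable. The $p$-part $\rho'$ of $\rho$ has odd order and is inverted by $\tau$, so by (T1) it acts on each block as an element of $T$. Thus $\rho'\in S$, and $\rho'=g\kappa$ with $\kappa\in K$ and $g$ in the last term of the derived series of $S$. Each $C$-conjugate of $\theta'$ vanishes on $g$ and takes the value $\theta'(\rho)$ on $\rho'$. Hence $\theta_z(\kappa)=\theta'(\rho)$ for all $z$, and this value is $0$ by \eqref{eq:odd}.

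\smallskip
From now on $e=p$ is dihedral. Let $P$ be the group of elements of $G$ acting on every block $Z_w$ as a translation. It is a normal $p$-subgroup of $A$ containing $K$ and $\rho$, and $P/K$ is abelian. Let $\lambda_w\colon P\to\F_p$ give the translation on $Z_w$, with $\lambda_w(\rho)=1$.

\smallskip
\emph{Step 4: some function in $K^+$ is nonconstant on $Z_0$, and all $\theta_z$ vanish on $K$.} On the $p^2$ points of $X$ over $w$, the group $P$ acts inside $\Z_p\wr\Z_p$. The abelianization of this wreath product has coordinates $\lambda_w$ and $\nu_w$, where $\nu_w$ is the sum of the base coordinates. An element with $\lambda_w\ne0$ has $p$th power equal to the constant $\nu_w$. A commutator is a polynomial function of degree at most $p-2$ on $Z_w\cong\F_p$. Its coefficient in degree $p-2$ is a fixed nonzero multiple of the determinant of the two pairs $(\lambda_w,\nu_w)$.

Choose a conjugate $\pi$ of $\rho$ in $G$ with $\lambda_0(\pi)=-1$. Since $\pi^p=\rho^p=\sigma^m$, we have $\lambda_w(\pi)=\pm1$ and $\nu_w(\pi)=\nu_w(\rho)=1$ for all $w$. Put $\kappa=[\pi,\rho]$. On $Z_0$ the function $\kappa+\kappa^\zeta\in K^+$ has in degree $p-2$ a nonzero multiple of the coefficient
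$$\lambda_0(\pi)+\lambda_\iota(\pi)-2\in\{-2,-4\}.$$
So it is nonconstant on $Z_0$.

Lemma~\ref{lem:eval} now applies to $K$, and gives $\psi=\chi_0$ or $\psi=\chi_\iota$ on $K$. Suppose that $\psi=\chi_\iota\ne\chi_0$. Then $\chi_z+\theta_z=\chi_{z+\iota}$ on $K$ for all $z$. If the forms $\chi_z$ were pairwise distinct, translation by $\iota$ would commute with $G$, against Step~1. So all functions in $K$ are constant on the blocks of some atom of $h$. That atom is flat, and so equals $p$ by Step~3. This contradicts the previous paragraph. Hence $\psi=\chi_0$ on $K$.

\smallskip
Since $[P,\rho]\le K$, it follows from \eqref{eq:coc} that $\theta_z(\pi)$ depends only on the block $Z_w$ containing $z$ when $\pi\in P$. We obtain homomorphisms $\Theta_w\colon P\to\F_p$ that vanish on $K$ and on $\rho$.

\smallskip
\emph{Step 5: $\Theta_w+\Theta_{w+\iota}=0$ for all $w\in W$.} Put $P^+=C_P(\zeta)$. It maps onto the centralizer of $\zeta$ in $P/K$, so it suffices to show that $\Theta_0=0$ on $P^+$. Suppose not. Then $\Theta_0\ne0$ on $P_0^+=P^+\cap\ker\lambda_0$.

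Let $u=(1+p,-1)$ in the coordinates of Section~7. We look for $\pi\in P^+_0$ such that $\Theta_0(\pi)\ne0$ and $\alpha=\pi\mu_u$ has the fixed set $Z_0\cup Z_\iota$ in $Z$. For $p\nmid|W|$ the second condition is automatic. For $p\mid|W|$ put $w_j=j|W|/p$. The points of $W$ fixed by $\mu_u$ are the $w_j$ and $w_j+\iota$, and $\mu_u$ translates $Z_{w_j}$ by $cj$ with a constant $c\ne0$. So we need
$$\Theta_0(\pi)\ne0,\qquad \lambda_{w_j}(\pi)+cj\ne0\quad(1\le j<p).$$

These conditions can fail for all $\pi$ only if they exclude the $p$ distinct cosets of one subgroup of index $p$. The $\lambda_{w_j}$ would then be proportional on $P_0^+$. The functions $j\mapsto\lambda_{w_j}(\pi)$, $\pi\in P^+$, would form a translation invariant space of dimension at most $2$, and would be affine. Then $\lambda_{w_j}=j\lambda_{w_1}$ on $P^+_0$, and the last $p-1\ge2$ conditions coincide. So $\pi$ exists.

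For $z\in Z_0$ let $\alpha$ translate the fibre of $X$ over $z$ by $c_z$. By Step~4 and translation invariance, $\chi_z$ and $\chi_0$ are independent on $K^+$ for $z\in Z_0\setminus\{0\}$. Since $p-1$ hyperplanes do not cover an affine space, some $\kappa\in K^+$ satisfies
$$c_0+\Theta_0(\pi)+\kappa(0)=0,\qquad c_z+\kappa(z)\ne0\quad(z\in Z_0\setminus\{0\}).$$
Then $\kappa\alpha$ fixes $0\in Y$, so it lies in $B$. It fixes no point of $X$ over $Z_0$. It commutes with $\zeta$, so it fixes none over $Z_\iota$. This contradicts (A1).

\smallskip
\emph{Step 6: the final contradiction.} For $g\in G$ and $z\in Z_w$, \eqref{eq:coc} shows that $\theta_{z+|W|}(g)-\theta_z(g)=\Theta_{w^g}(\rho^g)$. Call this number $c_w(g)$. For $\pi\in P$ we then have
$$\Theta_{w^g}(\pi^g)=\Theta_w(\pi)+c_w(g)\lambda_w(\pi),\qquad\lambda_{w^g}(\pi^g)=\pm\lambda_w(\pi).$$
So $G$ permutes the lines $\ell_w=\{\Theta_w+s\lambda_w: s\in\F_p\}$ in $\mathrm{Hom}(P,\F_p)$.

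If $c_0$ vanished on the stabilizer of $Z_0$, then $\theta_0$ would be a character of that stabilizer, against \eqref{eq:nodesc}. Therefore $\Theta_0\neq0$, and the $G$-orbit $\mathcal O$ of $\Theta_0$ contains $\Theta_0+s\lambda_0$ for some $s\ne0$. By Step~5, $-\Theta_0=\Theta_\iota\in\mathcal O$, so $\mathcal O=-\mathcal O$. Evaluating at $\rho$, we find $w\in W$ with
\begin{equation}\label{eq:last}
-\Theta_0-s\lambda_0=\Theta_w-s\lambda_w .
\end{equation}

For $v\in\F_p$ let $\Pi_v\le W$ be the group of periods of the map $w\mapsto\Theta_w+v\lambda_w$. The point $\Theta_w+v\lambda_w$ lies on $\ell_{w'}$ for exactly $|\Pi_v|$ elements $w'$. This number is constant on $\mathcal O$, and $W$ is cyclic. Hence $\Pi_0=\Pi_{-s}=:\Pi$, and $\lambda_w$ is $\Pi$-periodic too.

Conjugation by $\tau$ shows that \eqref{eq:last} also holds with $-w$ in place of $w$. So $2w\in\Pi$. Since $\Theta_\iota\ne\Theta_0$, we have $\iota\notin\Pi$, and thus $w\in\Pi$ or $w\in\iota+\Pi$. In the first case \eqref{eq:last} gives $\Theta_0=0$, which is false. In the second it gives $\lambda_0=\lambda_\iota$. By Lemma~\ref{lem:cheb}, applied to $h$ and $P/K$, the polynomial $h$ then has a dihedral right factor of even degree. So $2\in L(h)$, contrary to Step~1.
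\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Theorem~\ref{thm:fix} is trivial for $n=1$. A minimal counterexample has exactly one atom by Proposition~\ref{prop:two}. This atom is neither nonsolvable nor quartic, by Propositions~\ref{prop:nonsol} and~\ref{prop:quartic}. It is odd by Proposition~\ref{prop:quadratic}, and it is neither dihedral nor cyclic by Propositions~\ref{prop:dihedral} and~\ref{prop:cyclic}. No type of atom remains, so Theorem~\ref{thm:fix} holds. Theorem~\ref{thm:main} follows by Lemma~\ref{lem:siegel}. \qed

\section{Miscellany}

\subsection{The Hasse principle.}
For all but finitely many $p$, a solution of $f(x)=t_0$ in $\Q_p$ is integral and can be reduced modulo $p$. Also, $(*)$ is preserved when $f$ is multiplied by a constant. This gives the following.

\begin{cor}
Let $f$ satisfy $(*)$, and let $D\ge1$ be an integer. For all but finitely many $t_0\in\frac1D\Z$, the equation $f(x)=t_0$ is solvable in $\Q$ if and only if it is solvable in $\Q_p$ for almost all $p$.
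\end{cor}

\subsection{Inclusion of value sets.}
The theorem also detects left factors from reductions modulo primes.

\begin{cor}
Let $f$ satisfy $(*)$, and let $g\in\Q[x]$ be nonconstant. Then $g(\F_p)\subseteq f(\F_p)$ for almost all $p$ if and only if $g=f\circ k$ for some $k\in\Q[x]$.
\end{cor}

\begin{proof}
If the inclusions hold, Theorem~\ref{thm:main}, applied to a multiple of $f$, gives $g(y_0)\in f(\Q)$ for all but finitely many $y_0\in\Z$. By Hilbert's irreducibility theorem, $f(x)-g(y)$ has a root in $\Q(y)$, and this root is a polynomial. The converse is clear.
\end{proof}

\subsection{What remains open.}
We have not classified the polynomials with infinitely many fake values. Besides $h(x^8)$, the polynomials $h\circ D_8$, where $D_8$ is a Dickson polynomial of degree $8$, have to be considered. Indeed, M\"uller showed that $D_8(x)$ and $D_8(\sqrt2\,x)$ have the same values modulo almost all primes; see \cite[Section~2.2]{Fri12}. We know of no example of degree congruent to $4$ modulo $8$.

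\section{Historical digest}

\subsection{Reducible fibres.}
The passage from integer specializations to curves with at most two poles, as in Lemma~\ref{lem:siegel}, is the standard first step in the Hilbert--Siegel problem. Fried proved that an indecomposable $f$ of degree greater than $5$ has only finitely many reducible fibres over $\Z\setminus f(\Q)$; see \cite{DF,Fri12} and the extensions in \cite{Mul02}. K\"onig and Neftin \cite{KN} treated compositions of nonsolvable factors. Behajaina, K\"onig and Neftin \cite{BKN} treated all polynomials without a factor of degree $2$ or $4$, and the problem over $\Q$ is pursued further by K\"onig \cite{Kon}. Results of this kind place almost every reducible fibre over a value of some left factor of $f$. Theorem~\ref{thm:main} places almost every local value among the values of $f$ itself. To our knowledge this was not known for general decomposable polynomials, even in odd degree.

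\subsection{Value sets and block kernels.}
The use of multipliers to compare value sets goes back to Fried's work \cite{Fri73} on Davenport's problem, which asks when two polynomials have equal value sets modulo almost all primes. Fried handled indecomposable polynomials, and M\"uller \cite{Mul98} those with two composition factors. That problem concerns a symmetric condition on two covers with one pole each. Condition (A1) is one-sided, and (A2) allows two poles. The comparison of a block kernel with the group of two consecutive factors, used in Step~3 of Section~8, is related to the large kernel method of \cite{KN,BKN,BKN2}. Lemma~\ref{lem:indep} is of the same kind as results in \cite{KN}.

\subsection{Rational Schur rings.}
Muzychuk \cite{Muz} classified the rational Schur rings over $\Z_n$ by sublattices of the lattice of divisors. Klin and Kov\'acs \cite{KK} identified their automorphism groups as generalized wreath products. A monodromy group may be far smaller than the corresponding product, and Sections~5--8 supply the derangements that such a smaller group must still contain. Rational Schur rings were applied to polynomials before by Pakovich and Muzychuk \cite{PM}, in their solution of the polynomial moment problem.

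\end{document}
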